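\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\subjclass[2020]{Primary: 11N25, Secondary: 11N37}
\title{Practical pretenders and a fair game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{abstract}
Let $f(n)$ be the length of the initial run of positive integers that are sums of distinct divisors of $n$. Pollack and Thompson proved that
\[ \#\{n\leq x: f(n)\geq y\} \asymp \frac{x}{\log y} \qquad (4\leq y\leq x). \]
Their argument starts from Saias's theorem that the number of practical numbers up to $x$ has order $x/\log x$. We give a short proof, in the same range, which assumes only the estimates of Chebyshev and Mertens for primes. Saias's theorem follows as a corollary. The main step is the computation of one expectation for a random smooth number.
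\end{abstract}
\maketitle

\section{Introduction}

The \emph{practical numbers}, named by Srinivasan \cite{srinivasan48} in 1948, are those $n$ for which the sums of distinct divisors of $n$ include every integer from $1$ to $n$. The number $20$ is practical, while $10$ is not, since no set of its divisors adds up to $4$. Stewart \cite{stewart54} and Sierpi\'nski \cite{sierpinski55} showed how to read this property off the prime factorization: $n$ is practical exactly when each prime $p\mid n$ is at most $\sigma(a)+1$, where $a$ is the part of $n$ made up of primes smaller than $p$.

It took much longer to find the order of $PR(x)$, the number of practical $n\leq x$. Tenenbaum \cite{tenenbaum86,tenenbaum95} determined it to within a power of $\log\log x$, and in 1997 Saias \cite{saias97} proved that
\begin{equation}\label{eq:saias} PR(x)\asymp \frac{x}{\log x}\qquad (x\geq 2). \end{equation}
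Their method introduces an extra parameter bounding the prime factors, and analyzes the resulting functional equation with the help of estimates for smooth numbers; see also \cite[\S2]{PW22}. Weingartner \cite{weingartner15} later showed that $PR(x)\log x/x$ tends to a positive limit, using Saias's estimates as an input.

Pollack and Thompson \cite{PT13} extended \eqref{eq:saias} to numbers that are only partly practical. Let $f(n)$ be the largest integer such that each of $1,2,\dots,f(n)$ is a sum of distinct divisors of $n$. They call $n$ a \emph{practical pretender} when $f(n)$ is large, and they count these numbers by
\[ N(x,y):=\#\{n\leq x: f(n)\geq y\}. \]
The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 1.1]{PT13}.

\begin{thm}[Pollack and Thompson]\label{thm:main}
For suitable absolute constants $c_1,c_2>0$,
\[ c_1\frac{x}{\log y}\leq N(x,y)\leq c_2\frac{x}{\log y} \qquad\text{whenever } 4\leq y\leq x. \]
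\end{thm}

The proof in \cite{PT13} quotes both halves of \eqref{eq:saias}. It also uses upper and lower bounds from Brun's sieve, the Stewart--Sierpi\'nski criterion, and a theorem of Hausman and Shapiro \cite{HS84} on practical numbers in short intervals. Weingartner's asymptotic formula for $N(x,y)$ in \cite{weingartner15b} is deduced from \cite{weingartner15}, and so it too rests on Saias's work. We use none of these results. The implication can therefore be run in the other direction.

\begin{cor}[Saias]\label{cor:saias}
The estimate \eqref{eq:saias} holds.
\end{cor}

\begin{rmk}
The corollary takes one line to deduce. Thus any proof of Theorem \ref{thm:main} that does not quote \eqref{eq:saias} must in effect prove it.
\end{rmk}

The argument is suggested by the problem of the gambler's ruin. Reveal the exponents $e_p$ in the factorization of a random integer $n$, one prime at a time and in increasing order. At the prime $p$, a gambler pays $\frac{\log p}{p-1}$ and receives $e_p\log p$. This game is fair, and $f(n)$ is roughly the point at which the gambler runs out of money. One who is still playing at $y$ should have a fortune of order $\log y$, so the chance of lasting that long should have order $1/\log y$. Lemmas \ref{lem:game} and \ref{lem:harmonic} make this precise for sums of reciprocals. We then pass to the counting function by removing one prime power for the upper bound, and by attaching a fixed number of primes for the lower bound.

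Several of the ingredients are old. Lemmas \ref{lem:basic} and \ref{lem:component} are variants of facts found in \cite{stewart54,sierpinski55}, \cite[Corollaire 1]{margenstern91} and \cite[Lemma 2.1]{PT13}. The random model is that of Kubilius \cite{kubilius64}, and the computation in Lemma \ref{lem:game} is the usual proof of Wald's identity \cite{wald44}. The closest precedent for that computation is in Weingartner's work on the limit of $PR(x)\log x/x$. The independence that we use appears, as an identity between Dirichlet series, in \cite[Lemma 2]{weingartner20}, and the gambler's net loss $\sum_{p\leq\sigma(n)+1}\frac{\log p}{p-1}-\log n$ occurs in his series for the limit \cite[Theorem 1]{weingartner19}. Those papers evaluate a constant whose existence was already known. Our observation is that, when the game is stopped at $y$, it yields the order of magnitude with no prior estimate. Finally, the use of the identity $\log n=\sum_{d\mid n}\Lambda(d)$ to bound a count by a sum of reciprocals is familiar from mean values of multiplicative functions; see \cite[Chapter 0]{HT88}.

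\subsection*{Notation}
The letter $p$ denotes a prime, $\pi$ is the prime counting function, $\Lambda$ is von Mangoldt's function, and $\sigma$ is the sum-of-divisors function. An integer is \emph{$y$-smooth} if none of its prime factors exceeds $y$. We put $\log^{+}t:=\max\{\log t,0\}$. Implied constants are absolute unless a subscript says otherwise. The only results we quote are the following, valid for $t\geq2$ (see \cite[Chapter XXII]{HW08} and \cite{ramanujan19}). They are Chebyshev's estimates
\begin{equation}\label{eq:cheb}
\sum_{d\leq t}\Lambda(d)\ll t,\qquad \pi(t)-\pi(t/2)\gg\frac{t}{\log t},
\end{equation}
and Mertens's estimates
\begin{equation}\label{eq:mertens}
L(t):=\sum_{p\leq t}\frac{\log p}{p-1}=\log t+O(1),\qquad V(t):=\prod_{p\leq t}\left(1-\frac1p\right)\asymp\frac1{\log t}.
\end{equation}
The estimate for $L(t)$ is equivalent to $\sum_{p\leq t}(\log p)/p=\log t+O(1)$.

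\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:saias}}

It is convenient to work with
\[ F(n):=f(n)+1, \]
the least positive integer that is not a sum of distinct divisors of $n$. Note that $F(1)=2$, and that $2\leq F(n)\leq\sigma(n)+1\leq2\sigma(n)$ for all $n$. The first lemma describes how $F$ changes under multiplication.

\begin{lem}\label{lem:basic}
Let $a$, $m$ and $n$ be positive integers.
\begin{enumerate}
\item If $a\mid n$, then $F(a)\leq F(n)$. Equality holds if every prime factor of $n/a$ exceeds $F(a)$.
\item If $m\leq F(n)$, then $F(mn)\geq mF(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality in (i) is clear. Under the extra hypothesis, a divisor of $n$ not exceeding $F(a)$ is coprime to $n/a$, and so divides $a$. Hence $F(a)$ is not a sum of distinct divisors of $n$.

For (ii), write a positive integer less than $mF(n)$ as $mu+v$, with $0\leq u<F(n)$ and $0\leq v<m$. Each of $u$ and $v$ is a (possibly empty) sum of distinct divisors of $n$. Multiply the terms representing $u$ by $m$. The results divide $mn$ and are at least $m$, so they differ from the terms representing $v$.
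\end{proof}

Let $g(n)$ be the largest $F(n)$-smooth divisor of $n$. (This is the \emph{practical component} of \cite{PT13}, though we do not need that fact.)

\begin{lem}\label{lem:component}
Let $n$ be a positive integer.
\begin{enumerate}
\item We have $2g(n)\leq F(n)\leq2\sigma(g(n))$. In particular, if $n$ is $F(n)$-smooth, then $F(n)\geq2n$.
\item If $F(n)>y\geq2$, then
\begin{equation}\label{eq:peel}
\log n\leq2\log y+\sum_{\substack{dm=n\\F(m)>y}}\Lambda(d).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Write $n=p_1\cdots p_r$ with $p_1\leq\dots\leq p_r$, and put $a_i:=p_1\cdots p_i$, so that $a_0=1$. Let $j$ be the least index with $p_{j+1}>F(a_j)$, or $j=r$ if there is none. By Lemma \ref{lem:basic}(i), $F(a_j)=F(n)$. Thus $p_i>F(n)$ for $i>j$, while $p_i\leq F(a_{i-1})\leq F(n)$ for $1\leq i\leq j$. It follows that $a_j=g(n)$. Starting from $F(1)=2$ and applying Lemma \ref{lem:basic}(ii) repeatedly, we get $F(a_i)\geq2a_i$ for $0\leq i\leq j$. Since also $F(a_j)\leq2\sigma(a_j)$, this proves (i).

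For (ii), take the least $i$ with $F(a_i)>y$. Then $1\leq i\leq j$. Both $a_{i-1}$ and $p_i$ are at most $F(a_{i-1})\leq y$, so $a_i\leq y^2$. Now
\[ \log n=\log a_i+\sum_{d\mid n/a_i}\Lambda(d). \]
For each $d$ in this sum, $m=n/d$ is a multiple of $a_i$, and hence $F(m)>y$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:game}
For $y\geq2$,
\[ T(y):=\sum_{n\ y\text{-smooth}}\frac1n\log^{+}\frac{F(n)}{y}\asymp\log y. \]
\end{lem}

\begin{proof}
For $p\leq y$, let $e_p$ be independent random variables with $\Prob(e_p=i)=(1-1/p)p^{-i}$ for $i\geq0$. Then $\E e_p=1/(p-1)$, and $\prod_{p\leq y}p^{e_p}$ takes each $y$-smooth value $m$ with probability $V(y)/m$. Given an integer $h\geq0$, consider the random integer
\[ n:=2^h\prod_{p\leq y}p^{e_p}. \]
Since $F(n)\geq2$, the definition of $g$ gives
\[ \log g(n)=h\log2+\sum_{p\leq y}\mathbf{1}_{p\leq F(n)}\,e_p\log p. \]
The event $p\leq F(n)$ says that $1,\dots,p-1$ are sums of distinct divisors of $n$. It involves only divisors less than $p$, so it is determined by the exponents of the primes less than $p$. It is therefore independent of $e_p$. Taking expectations,
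\begin{align*}
\E\log g(n)&=h\log2+\sum_{p\leq y}\Prob(p\leq F(n))\frac{\log p}{p-1}\\
&=h\log2+\E L(\min\{F(n),y\})\\
&=h\log2+\E\log\min\{F(n),y\}+O(1).
\end{align*}
By Lemma \ref{lem:component}(i) and the bound $\sigma(a)/a\leq\prod_{p\mid a}(1+\frac1{p-1})$,
\[ 0\leq\log F(n)-\log g(n)\leq\log2+\sum_{p\mid n}\frac1{p-1}. \]
The right side has expectation at most $\log2+1+\sum_{p>2}\frac1{p(p-1)}=O(1)$. So we may replace $\E\log g(n)$ by $\E\log F(n)$ above. As $\log F(n)-\log\min\{F(n),y\}=\log^{+}(F(n)/y)$, we obtain
\begin{equation}\label{eq:wald}
V(y)\sum_{m\ y\text{-smooth}}\frac1m\log^{+}\frac{F(2^hm)}{y}=\E\log^{+}\frac{F(n)}{y}=h\log2+O(1),
\end{equation}
uniformly in $h$ and $y$.

Taking $h=0$ gives $V(y)T(y)\ll1$. Next take $h$ to be an absolute constant so large that the right side of \eqref{eq:wald} is at least $1$. The numbers $2^hm$ are distinct and $y$-smooth, so the left side is at most $2^hV(y)T(y)$. Hence $V(y)T(y)\gg1$, and the lemma follows from \eqref{eq:mertens}.
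\end{proof}

We now remove the logarithmic weight. Let $\Ss(y,z)$ be the set of $z$-smooth $n$ with $F(n)>y$, and put
\[ S(y,z):=\sum_{n\in\Ss(y,z)}\frac1n. \]
This sum converges, being at most $1/V(z)$.

\begin{lem}\label{lem:harmonic}
There is an absolute constant $c_3\geq1$ such that, for $2\leq y\leq z$,
\begin{equation}\label{eq:moment}
\sum_{n\in\Ss(y,z)}\frac{\log n}{n}\leq c_3S(y,z)\log z.
\end{equation}
In the same range,
\begin{equation}\label{eq:harmonic}
S(y,z)\asymp\frac{\log z}{\log y}.
\end{equation}
\end{lem}

\begin{proof}
Divide \eqref{eq:peel} by $n$ and sum over $n\in\Ss(y,z)$. The sum of $\Lambda(d)/d$ over all $z$-smooth $d$ is $L(z)$. So the left side of \eqref{eq:moment} is at most $(2\log y+L(z))S(y,z)$, which proves \eqref{eq:moment}.

Whether $F(n)>y$ depends only on the largest $y$-smooth divisor of $n$. Thus $S(y,z)=S(y,y)V(y)/V(z)$, and for \eqref{eq:harmonic} it suffices to show that $S(y,y)\asymp1$.

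The nonzero terms of $T(y)$ are those with $n\in\Ss(y,y)$, and $F(n)/y\leq\sigma(n)\leq n^2$. So \eqref{eq:moment} gives $T(y)\leq2c_3S(y,y)\log y$, and $S(y,y)\gg1$ by Lemma \ref{lem:game}.

In the other direction, suppose that $n=pm$ with $m\in\Ss(y,y)$ and $\sqrt y<p\leq y$. Then $n$ is $y$-smooth, and $F(n)\geq pF(m)>y^{3/2}$ by Lemma \ref{lem:basic}(ii). Lemma \ref{lem:component}(i) shows that $F(n)\geq n$, and so
\[ \log\frac{F(n)}{y}\geq\frac13\log F(n)\geq\frac13\log n. \]
For a given $n$, the sum of $\log p$ over all such representations $n=pm$ is at most $\log n$. Dividing by $n$ and summing, we find that
\[ S(y,y)\sum_{\sqrt y<p\leq y}\frac{\log p}{p}\leq3T(y)\ll\log y. \]
The sum over $p$ is $\frac12\log y+O(1)$, so $S(y,y)\ll1$ for large $y$. For bounded $y$, we have $S(y,y)\leq1/V(y)\ll1$.
\end{proof}

The last lemma is a routine count of products of primes, needed only for the lower bound.

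\begin{lem}\label{lem:primes}
Fix an integer $k\geq2$. For $X>X_0(k)$, there are $\gg_kX/\log X$ ordered $k$-tuples of primes from $(X^{1/(2k)},X^{2/k}]$ whose product lies in $(X/2,X]$.
\end{lem}

\begin{proof}
Put $t:=X^{1/k}$, which we may suppose is at least $4$. Choose any primes $p_1,\dots,p_{k-1}$ in $(t^{1-1/k},t]$, and call their product $Q$. Then $t\leq X/Q\leq t^2$. By \eqref{eq:cheb}, there are $\gg X/(Q\log X)$ primes $p_k$ in $(X/(2Q),X/Q]$, and all of $p_1,\dots,p_k$ lie in $(\sqrt t,t^2]$. Now sum over $p_1,\dots,p_{k-1}$, using
\[ \sum_{t^{1-1/k}<p\leq t}\frac1p\geq\frac1{\log t}\sum_{t^{1-1/k}<p\leq t}\frac{\log p}{p}=\frac1k+O\left(\frac1{\log t}\right). \qedhere \]
\end{proof}

Both halves of Theorem \ref{thm:main} can now be drawn from Lemma \ref{lem:harmonic}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
We may assume that $x\geq16$, since otherwise the bound $N(x,y)\leq x$ is enough. Put $w:=\min\{y,x^{1/4}\}$, so that $w\geq2$ and $w\geq y^{1/4}$. Every $n$ counted by $N(x,y)$ has $F(n)>w$, and so by \eqref{eq:peel},
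\[ \frac12\log x\leq\log x-2\log w\leq\log\frac xn+\sum_{\substack{dm=n\\F(m)>w}}\Lambda(d). \]
Sum over these $n$. Since $\sum_{n\leq x}\log(x/n)\leq x$, the estimates \eqref{eq:cheb} and \eqref{eq:harmonic} give
\[ \frac12N(x,y)\log x\leq x+\sum_{\substack{m\leq x\\F(m)>w}}\ \sum_{d\leq x/m}\Lambda(d)\ll x+xS(w,x)\ll\frac{x\log x}{\log w}\ll\frac{x\log x}{\log y}. \qedhere \]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $k:=\lceil8c_3\rceil$, an absolute constant. Suppose first that $x$ exceeds a sufficiently large absolute constant, and put
\[ z:=x^{2/k},\qquad w:=\min\{y+1,z\},\qquad \M:=\Ss(w,z)\cap[1,\sqrt x]. \]
By \eqref{eq:moment}, the elements of $\Ss(w,z)$ exceeding $\sqrt x$ have reciprocal sum at most
\[ \frac{2}{\log x}\,c_3S(w,z)\log z=\frac{4c_3}{k}S(w,z)\leq\frac12S(w,z). \]
So by \eqref{eq:harmonic},
\[ \sum_{m\in\M}\frac1m\geq\frac12S(w,z)\gg\frac{\log z}{\log w}\gg\frac{\log x}{\log y}. \]

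For each $m\in\M$, apply Lemma \ref{lem:primes} with $X=x/m\in[\sqrt x,x]$. Altogether we obtain
\[ \gg\frac{x}{\log x}\sum_{m\in\M}\frac1m\gg\frac{x}{\log y} \]
tuples $(m,p_1,\dots,p_k)$ in which every $p_i$ lies in $(x^{1/(4k)},z]$ and $n:=mp_1\cdots p_k$ lies in $(x/2,x]$. An integer $n\leq x$ has fewer than $4k$ prime factors exceeding $x^{1/(4k)}$, so it arises from at most $(4k)^k$ tuples. We thus have $\gg x/\log y$ distinct integers $n\in(x/2,x]$, each of which is $z$-smooth and satisfies $F(n)\geq F(m)>w$.

If $w=y+1$, then all of these $n$ have $f(n)>y$. If $w=z$, then each $n$ is $F(n)$-smooth, and Lemma \ref{lem:component}(i) gives $f(n)\geq2n-1$. In that case $f(n)\geq x\geq y$ unless $x/2<n<(x+1)/2$, which excludes at most one $n$. Either way, $N(x,y)\gg x/\log y$.

For bounded $x\geq4$, it is enough to see that $N(x,y)\geq1$. Let $n$ be the largest term not exceeding $x$ in the sequence $4,6,8,12,16,24,\dots$ of numbers $2^{i+1}$ and $3\cdot2^i$ with $i\geq1$. Then $n>2x/3$. Also $n$ is $3$-smooth and $F(n)\geq F(2)=4$. By Lemma \ref{lem:component}(i), $f(n)\geq2n-1>4x/3-1\geq x\geq y$.
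\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:saias}]
Since $n$ is practical exactly when $f(n)\geq n$,
\[ N(x,x)\leq PR(x)\leq\sqrt x+N(x,\sqrt x). \]
Theorem \ref{thm:main} now gives \eqref{eq:saias} for $x\geq16$. For $2\leq x<16$, use $1\leq PR(x)\leq x$.
\end{proof}

\end{document}
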